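\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\epsilon}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Ces}{\v{C}esnavi\v{c}ius}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

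\begin{document}

\title[A short proof of $\ell$-parity]{A short proof of $\ell$-parity over the constant quadratic extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety over a global field of characteristic $p>0$ and let $\ell\neq p$ be a prime. \Ces{} proved the $\ell$-parity conjecture for $A$ over the constant quadratic extension, under hypotheses on polarizations and component groups. We give a short proof that needs neither hypothesis. We exhibit the Selmer corank as the nullity of an alternating form on a space whose dimension has the parity of the degree of the conductor. The proof avoids the arithmetic duality theorems of the original argument. It also avoids the $L$-function and the product formula for $\eps$-factors, which one needs in order to deduce the result from the more general theorem of Trihan and Yasuda.
\end{abstract}

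\maketitle

\section{Introduction}

\subsection{The $\ell$-parity conjecture}
Let $A$ be an abelian variety over a global field $K$ and let $\ell$ be a prime. We write $\rk_\ell A$ for the $\bZ_\ell$-corank of the Selmer group
\[
\textstyle \Sel_{\ell^\infty}A=\varinjlim \Sel_{\ell^n}A=\Ker\bigl(H^1(K,A[\ell^\infty])\to\prod_v H^1(K_v,A)\bigr),
\]
and $w(A)=\prod_v w(A_{K_v})$ for the global root number. The $\ell$-parity conjecture is the equality
\[
(-1)^{\rk_\ell A}\overset{?}{=}w(A).
\]
It would follow from the conjecture of Birch and Swinnerton-Dyer, including the finiteness of the Shafarevich--Tate group and the expected functional equation.

\subsection{Earlier work in the function field case}\label{earlier}
Suppose that $K$ has characteristic $p>0$ and field of constants $\bF_q$. Trihan and Wuthrich \cite{TW11} treated elliptic curves for $\ell=p>3$ and obtained partial results for $\ell\neq p$. Trihan and Yasuda \cite[Thm.~1.1]{TY14} then showed, for all $A$ and $\ell$, that $\rk_\ell A$ has the parity of the order of vanishing of $L(A,s)$ at $s=1$. This settles the conjecture over $K$, because the product formula for $\eps$-factors (\cite[9.3]{Del73}, \cite[3.2.1.1]{Lau87}) identifies the sign of the functional equation with $w(A)$.

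By a different method, which works with $\ell$-Selmer groups, \Ces{} \cite[Thms.~1.4 and~7.1]{Ces18} proved the conjecture for $A_{K\bF_{q^2}}$ when $\ell\neq p$. He assumes that $A_{K\ov{\bF}_q}$ has a polarization of degree prime to $\ell$ and, for $\ell=2$, that its component groups have odd order. Our purpose is to give a simpler proof of his theorem, in the following stronger form.

\begin{thm}\label{main}
Let $A$ be an abelian variety over a global field $K$ of characteristic $p>0$ with field of constants $\bF_q$. Put $K'=K\bF_{q^2}$ and let $d(A)$ be the degree of the conductor of $A$. For every prime $\ell\neq p$,
\[
(-1)^{\rk_\ell A_{K'}}=(-1)^{d(A)}=w(A_{K'}).
\]
\end{thm}

\begin{rem}
Our contribution is the proof. The statement also follows from \cite{TY14}, which moreover covers the field $K$ itself and the prime $\ell=p$. We do not treat these cases.
\end{rem}

\subsection{An overview of the proof}
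The second equality is a local computation, which we carry out in \S\ref{root}. For the first, we let $U$ be an affine curve over which $A$ has good reduction and consider the Frobenius automorphism $F$ of $H=H^1_c(U_{\ov{\bF}_q},V_\ell A)$.
\begin{itemize}
\item In \S\ref{selmer} we check that $\rk_\ell A_{K'}=\dim\Ker(F^2-1)$. With compact supports, the only arithmetic fact this requires is that the points of $A$ over a local field have a pro-$p$ subgroup of finite index.
\item In \S\ref{final} we divide $H$ by the radical of its cup product form $(\ ,\,)$, which is symmetric. On the quotient, the form
\[
(x,y)\longmapsto (Fx,y)-(x,Fy)
\]
is alternating and has radical $\Ker(F^2-1)$. Thus $\rk_\ell A_{K'}$ has the parity of the dimension of the quotient. By the Grothendieck--Ogg--Shafarevich formula, this is the parity of $d(A)$.
\end{itemize}

\subsection{A comparison with the earlier proofs}
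The plan of comparing both sides with the conductor through the Grothendieck--Ogg--Shafarevich formula is that of \cite{Ces18}. Proposition~\ref{local-root} is a case of \cite[Thm.~1.6]{Ces18}, and we reprove it by specializing the computation given there; see \cite[\S4.1]{Ulm05} for its analytic counterpart. The description of the Selmer corank by Frobenius invariants goes back to \cite{Tat66}, \cite{Sch82}, and \cite{KT03}. The use of a Frobenius-invariant pairing to control its parity is the idea of \cite{TY14}. The linear algebra in Lemma~\ref{linear} is classical.

Combining these ideas removes the harder parts of both earlier proofs.
\begin{itemize}
\item Poincar\'e duality on a curve, the Grothendieck--Ogg--Shafarevich formula, and the formal properties of local $\eps$-factors are our three substantial inputs, and all three are already used in \cite{Ces18}. We dispense with the other ingredients of that paper: the self-duality of Selmer groups, the Cassels--Tate pairing and the Poonen--Stoll obstruction, local and global arithmetic duality, the quadratic forms of Poonen and Rains, and N\'eron models.
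\item The route through \cite{TY14} passes by way of the analytic rank, which is the dimension of a \emph{generalized} eigenspace of Frobenius (see \cite[proof of Prop.~3]{TW11}). It therefore needs the cohomological expression of the $L$-function, a comparison of that space with the true eigenspace, and finally the product formula. Our alternating form has the true eigenspace as its radical, so none of these steps occurs, and neither do weights. In place of the product formula we use only the Grothendieck--Ogg--Shafarevich formula, which is the part of it that records the exponent of $q^{-s}$.
\end{itemize}

\subsection{Notation}
From now on $K$, $K'$, $q$, $p$, $\ell$, and $A$ are as in Theorem~\ref{main}. Cohomology is \'etale or Galois cohomology. For an abelian group $G$ we put $V_\ell G=(\varprojlim G[\ell^n])\otimes_{\bZ_\ell}\bQ_\ell$, and for an abelian variety $B$ we write $V_\ell B$ for its rational Tate module. If $B$ is defined over a local field of characteristic $p$ with inertia group $I$, its conductor exponent is
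\begin{equation}\label{cond}
a(B)=\Sw(V_\ell B)+\dim V_\ell B-\dim (V_\ell B)^I,
\end{equation}
where $\Sw$ is the Swan conductor. The degree $\deg v$ of a place $v$ of $K$ is the degree of its residue field over $\bF_q$, and $d(A)=\sum_v a(A_{K_v})\deg v$.

\section{Root numbers in unramified quadratic extensions}\label{root}

This section proves the second equality of Theorem~\ref{main}. Let $k$ be a local field of characteristic $p$, with Weil group $W_k$, inertia group $I$, and a geometric Frobenius $\Frob_k$. Let $k'$ be its unramified quadratic extension.

\subsection{Local $\eps$-factors and root numbers}\label{eps}
Fix an additive character $\psi$ of $k$ that is trivial on the ring of integers and on no larger fractional ideal. Over $k'$ use $\psi\circ\Tr_{k'/k}$, which has the same property. Normalize the Haar measures so that the rings of integers have volume $1$. The factors $\eps(\rho)\in\bC^\times$ of complex representations of $W_k$ and $W_{k'}$ then have the following properties (\cite[4.1 and \S5]{Del73}, \cite[\S3.4]{Tat79}).
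\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{e1} They are multiplicative in short exact sequences and equal $1$ on unramified characters.
\item\label{e2} If $\tau$ is a virtual representation of $W_{k'}$ of dimension $0$, then $\eps(\Ind_{k'}^k\tau)=\eps(\tau)$.
\item\label{e3} If $\chi$ is an unramified character of $W_k$, then $\eps(\rho\otimes\chi)=\chi(\Frob_k)^{a(\rho)}\eps(\rho)$, where $a(\rho)=\Sw\rho+\dim\rho-\dim\rho^I$.
\end{enumerate}
For an abelian variety $B$ over $k$, let $(\rho,N)$ be the Weil--Deligne representation attached to $(V_\ell B)^*$ and to an embedding $\bQ_\ell\hookrightarrow\bC$, and put $Q=\rho^I/(\Ker N)^I$. By the definitions \cite[\S\S4.1--4.2]{Tat79},
\begin{equation}\label{defs}
a(B)=a(\rho)+\dim Q,\qquad \eps(B)=\eps(\rho)\det(-\Frob_k\mid Q),\qquad w(B)=\eps(B)/|\eps(B)|.
\end{equation}
It is standard that $w(B)$ is independent of the choices made and that $w(B)=\pm1$.\footnote{We recall why $w(B)^2=1$. A polarization gives a nondegenerate alternating form $\langle\ ,\,\rangle$ on $\rho$ that $W_k$ preserves up to a positive unramified character and for which $N$ is skew-adjoint. In particular, $\det\rho$ is positive. The formula $\eps(\rho)\eps(\rho^*\otimes|\cdot|_k)=(\det\rho)(-1)$ of \cite[5.4 and 5.7.1]{Del73} and \ref{e3} then give $\eps(\rho)^2>0$. The form $\langle Nx,y\rangle$ is nondegenerate on $Q$ and $\Frob_k$ scales it by a positive number, so also $\det(\Frob_k\mid Q)^2>0$.}

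\begin{prop}[\Ces]\label{local-root}
For every abelian variety $B$ over $k$ one has $w(B_{k'})=(-1)^{a(B)}$.
\end{prop}

\begin{proof}
Let $\eta$ be the unramified quadratic character of $W_k$, so that $\Ind_{k'}^k(\rho|_{k'})\cong\rho\oplus(\rho\otimes\eta)$ and $\Ind_{k'}^k\mathbf 1\cong\mathbf 1\oplus\eta$. Applying \ref{e2} to $\rho|_{k'}-(\dim\rho)\cdot\mathbf 1$ and then using \ref{e1} and \ref{e3}, we get
\[
\eps(\rho|_{k'})=\eps(\rho)\,\eps(\rho\otimes\eta)=(-1)^{a(\rho)}\eps(\rho)^2.
\]
Passing to $k'$ leaves $Q$ unchanged and squares the Frobenius, and
\[
\det(-\Frob_k^2\mid Q)=(-1)^{\dim Q}\det(-\Frob_k\mid Q)^2.
\]
By \eqref{defs}, these two equalities give $w(B_{k'})=(-1)^{a(B)}w(B)^2=(-1)^{a(B)}$.
\end{proof}

\begin{cor}\label{global-root}
One has $w(A_{K'})=(-1)^{d(A)}$.
\end{cor}

\begin{proof}
A place $v$ of even degree splits in $K'$, and the two places above it contribute $w(A_{K_v})^2=1$. A place $v$ of odd degree is inert, and the place above it contributes $(-1)^{a(A_{K_v})}$.
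\end{proof}

\section{Selmer groups and cohomology with compact supports}\label{selmer}

In this section we express $\rk_\ell A$ as the dimension of a space of Frobenius invariants. We begin with the local input.

\begin{lemma}\label{local}
Let $B$ be an abelian variety over a local field $k$ of characteristic $p$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{l1} The group $B(k)[\ell^\infty]$ is finite.
\item\label{l2} The map $H^1(k,B[\ell^\infty])\to H^1(k,B)$ is injective.
\item\label{l3} If $B$ has good reduction, then every unramified class in $H^1(k,B[\ell^\infty])$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
The compact $k$-analytic group $B(k)$ has an open pro-$p$ subgroup \cite[Part~II, Ch.~IV, \S\S8--9]{Ser92}. This subgroup has finite index and is uniquely $\ell$-divisible. This gives \ref{l1}, as well as the vanishing of $B(k)\otimes\bQ_\ell/\bZ_\ell$, which by Kummer theory is the kernel in \ref{l2}.

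In \ref{l3}, the module $B[\ell^\infty]\cong(\bQ_\ell/\bZ_\ell)^{2\dim B}$ is unramified, so the unramified classes form the cokernel of its endomorphism $\Frob_k-1$. This endomorphism has finite kernel by \ref{l1}, and hence is surjective.
\end{proof}

\subsection{The setup}\label{setup}
Let $S$ be the smooth proper curve over $\bF_q$ with function field $K$. Choose a nonempty open $U\subsetneq S$ over which $A$ has good reduction, and view $A[\ell^n]$, $A[\ell^\infty]$, and $V=V_\ell A$ as sheaves on $U$. Let $\ov U\subset\ov S$ be the base changes to $\ov{\bF}_q$, let $Z=\ov S\setminus\ov U$, and let $F$ be the Frobenius generator of $\Gal(\ov{\bF}_q/\bF_q)$. A place $v\notin U$ has $\deg v$ points $z\in Z$ above it, and the inertia group $I_z$ at such a point is an inertia group at $v$.

Let $X$ be $U$ or $\ov U$, let $j$ be its inclusion into $S$ or $\ov S$, and let $M$ be $A[\ell^n]$ or $A[\ell^\infty]$. Since $X$ is connected and not proper, $H^0_c(X,M)=0$. The map $j_!M\to Rj_*M$ therefore gives the usual exact sequence (compare \cite[II.2.3]{Mil06})
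\begin{equation}\label{les}
0\to H^0(X,M)\to\bigoplus_{z\notin X}H^0(E_z,M)\to H^1_c(X,M)\to H^1(X,M)\to\bigoplus_{z\notin X}H^1(E_z,M).
\end{equation}
Here $E_z$ is the fraction field of the henselian local ring at $z$; it has the same absolute Galois group as its completion. We put
\[
H=H^1_c(\ov U,V)\qquad\text{and}\qquad R=\Ker\bigl(H\to H^1(\ov U,V)\bigr).
\]
For $X=\ov U$ and $M=A[\ell^n]$ the groups in \eqref{les} are finite. Passing to the limit and inverting $\ell$, we obtain an $F$-equivariant exact sequence of finite dimensional $\bQ_\ell$-vector spaces
\begin{equation}\label{radical}
0\to H^0(\ov U,V)\to\bigoplus_{z\in Z}V^{I_z}\to R\to0.
\end{equation}

\begin{prop}\label{fixed}
The map $F-1$ is bijective on $R$, and $\rk_\ell A=\dim\Ker(F-1\mid H)$.
\end{prop}

\begin{proof}
By Galois descent, the $F$-invariants of $\bigoplus_{z\in Z}V^{I_z}$ are $\bigoplus_{v\notin U}H^0(K_v,V)$, which vanishes by Lemma~\ref{local}~\ref{l1}. Thus $F-1$ is bijective on $\bigoplus_{z\in Z}V^{I_z}$, and hence on its quotient $R$.

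For the second claim, put $M=A[\ell^\infty]$. By Lemma~\ref{local}~\ref{l2}, the Selmer group consists of the classes in $H^1(K,M)$ that vanish at every place. By Lemma~\ref{local}~\ref{l3}, a class vanishes at all $v\in U$ if and only if it is unramified at all $v\in U$, that is, if and only if it lies in the subgroup $H^1(\pi_1(U),M)=H^1(U,M)$. So \eqref{les} for $X=U$ gives an exact sequence
\[
\textstyle\bigoplus_{v\notin U}A(K_v)[\ell^\infty]\to H^1_c(U,M)\to\Sel_{\ell^\infty}A\to0,
\]
whose first term is finite by Lemma~\ref{local}~\ref{l1}.

Now let $C=H^1_c(\ov U,M)$. Since $H^0_c(\ov U,M)=0$, the Hochschild--Serre spectral sequence and the sequences $0\to A[\ell^n]\to M\xrightarrow{\ell^n}M\to0$ give, respectively,
\[
H^1_c(U,M)=C^F\qquad\text{and}\qquad H^1_c(\ov U,A[\ell^n])=C[\ell^n].
\]
The second equality shows that $H=V_\ell C$ and that $C[\ell]$ is finite, so that the $\ell$-primary group $C$ is cofinitely generated. Therefore
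\[
\rk_\ell A=\operatorname{corank}(C^F)=\dim V_\ell(C^F)=\dim H^F.\qedhere
\]
\end{proof}

\section{The proof of Theorem~\ref{main}}\label{final}

It remains to compare $\rk_\ell A_{K'}$ with $d(A)$. The following lemma is the step at which the quadratic extension matters.

\begin{lemma}\label{linear}
Let $H$ be a finite dimensional vector space with a symmetric bilinear form $(\ ,\,)$ whose radical is $R$. Let $F$ be an automorphism of $H$ that preserves the form. If $F^2-1$ is bijective on $R$, then
\[
\dim\Ker(F^2-1\mid H)\equiv\dim H-\dim R\pmod 2.
\]
\end{lemma}

\begin{proof}
By the snake lemma, the kernels of $F^2-1$ on $H$ and on $H/R$ are isomorphic, so we may assume that $R=0$. The bilinear form
\[
[x,y]=(Fx,y)-(x,Fy)=((F-F^{-1})x,y)
\]
is alternating because $(\ ,\,)$ is symmetric. Its radical is $\Ker(F-F^{-1})=\Ker(F^2-1)$, and the radical of an alternating form has even codimension.
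\end{proof}

\subsection{Two facts about the cohomology of curves}
Let $\mathcal V$ be a lisse $\bQ_\ell$-sheaf on $U$. Poincar\'e duality \cite[VI.11.2]{Mil80} says that the cup product pairings
\begin{equation}\label{PD}
H^i_c(\ov U,\mathcal V)\times H^{2-i}(\ov U,\mathcal V^*(1))\to H^2_c(\ov U,\bQ_\ell(1))\cong\bQ_\ell
\end{equation}
are perfect and $F$-invariant. The Grothendieck--Ogg--Shafarevich formula (\cite[Thm.~1]{Ray65}, \cite[2.3.1]{Kat88}) says that, with $g$ the genus of $S$,
\begin{equation}\label{GOS}
\sum_{i=0}^2(-1)^i\dim H^i_c(\ov U,\mathcal V)=(2-2g-\#Z)\cdot\operatorname{rank}\mathcal V-\sum_{z\in Z}\Sw_z\mathcal V.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
We use the notation of \S\ref{setup}. Any polarization of $A$, whatever its degree, gives a perfect alternating Weil pairing $V\times V\to\bQ_\ell(1)$, and so identifies $V$ with $V^*(1)$. Cup product then defines an $F$-invariant form
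\[
(\ ,\,)\colon H\times H\to H^2_c(\ov U,\bQ_\ell(1))\cong\bQ_\ell.
\]
This form is symmetric: exchanging the arguments introduces one sign because the classes have degree $1$, and another because the Weil pairing is alternating. It is obtained from \eqref{PD} by applying $H\to H^1(\ov U,V)$ to the second argument, so its radical is $R$.

Replacing $K$ by $K'$ and $U$ by $U_{\bF_{q^2}}$ leaves $\ov U$, $H$, and $R$ unchanged and replaces $F$ by $F^2$. Thus Proposition~\ref{fixed} for $A_{K'}$ and Lemma~\ref{linear} give
\[
\rk_\ell A_{K'}\equiv\dim H-\dim R\pmod2.
\]

Put $h=\dim H^0(\ov U,V)$. By \eqref{PD}, also $\dim H^2_c(\ov U,V)=h$. Since $H^0_c(\ov U,V)=0$ and $\dim V$ is even, \eqref{GOS} and \eqref{radical} give
\[
\dim H\equiv h+\sum_{z\in Z}\Sw_zV\pmod 2\qquad\text{and}\qquad\dim R=-h+\sum_{z\in Z}\dim V^{I_z}.
\]
Subtracting, and using \eqref{cond} and the evenness of $\dim V$ once more, we find that
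\[
\rk_\ell A_{K'}\equiv\sum_{z\in Z}\bigl(\Sw_zV+\dim V-\dim V^{I_z}\bigr)=\sum_{v\notin U}a(A_{K_v})\deg v=d(A)\pmod2.
\]
This is the first equality of the theorem. The second is Corollary~\ref{global-root}.
\end{proof}

\begin{thebibliography}{Ulm05}

\bibitem[\v{C}es18]{Ces18}
K.~\Ces, \emph{The $\ell$-parity conjecture over the constant quadratic extension}, Math. Proc. Cambridge Philos. Soc. \textbf{165} (2018), 385--409; arXiv:1402.2939.

\bibitem[Del73]{Del73}
P.~Deligne, \emph{Les constantes des \'equations fonctionnelles des fonctions $L$}, Modular functions of one variable~II, Lecture Notes in Math. \textbf{349}, Springer, 1973, 501--597.

\bibitem[Kat88]{Kat88}
N.~M.~Katz, \emph{Gauss sums, Kloosterman sums, and monodromy groups}, Ann. of Math. Stud. \textbf{116}, Princeton Univ. Press, 1988.

\bibitem[KT03]{KT03}
K.~Kato and F.~Trihan, \emph{On the conjectures of Birch and Swinnerton-Dyer in characteristic $p>0$}, Invent. Math. \textbf{153} (2003), 537--592.

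\bibitem[Lau87]{Lau87}
G.~Laumon, \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES \textbf{65} (1987), 131--210.

\bibitem[Mil80]{Mil80}
J.~S.~Milne, \emph{\'Etale cohomology}, Princeton Math. Ser. \textbf{33}, Princeton Univ. Press, 1980.

\bibitem[Mil06]{Mil06}
J.~S.~Milne, \emph{Arithmetic duality theorems}, 2nd ed., BookSurge, 2006.

\bibitem[Ray65]{Ray65}
M.~Raynaud, \emph{Caract\'eristique d'Euler--Poincar\'e d'un faisceau et cohomologie des vari\'et\'es ab\'eliennes}, S\'eminaire Bourbaki 1964/65, Exp.~286.

\bibitem[Sch82]{Sch82}
P.~Schneider, \emph{Zur Vermutung von Birch und Swinnerton-Dyer \"uber globalen Funktionenk\"orpern}, Math. Ann. \textbf{260} (1982), 495--510.

\bibitem[Ser92]{Ser92}
J.-P.~Serre, \emph{Lie algebras and Lie groups}, 2nd ed., Lecture Notes in Math. \textbf{1500}, Springer, 1992.

\bibitem[Tat66]{Tat66}
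J.~Tate, \emph{On the conjectures of Birch and Swinnerton-Dyer and a geometric analog}, S\'eminaire Bourbaki 1965/66, Exp.~306.

\bibitem[Tat79]{Tat79}
J.~Tate, \emph{Number theoretic background}, Automorphic forms, representations and $L$-functions, Proc. Sympos. Pure Math. \textbf{33}, Part~2, Amer. Math. Soc., 1979, 3--26.

\bibitem[TW11]{TW11}
F.~Trihan and C.~Wuthrich, \emph{Parity conjectures for elliptic curves over global fields of positive characteristic}, Compos. Math. \textbf{147} (2011), 1105--1128; arXiv:1011.2991.

\bibitem[TY14]{TY14}
F.~Trihan and S.~Yasuda, \emph{The $\ell$-parity conjecture for abelian varieties over function fields of characteristic $p>0$}, Compos. Math. \textbf{150} (2014), 507--522.

\bibitem[Ulm05]{Ulm05}
D.~Ulmer, \emph{Geometric non-vanishing}, Invent. Math. \textbf{159} (2005), 133--186; arXiv:math/0305321.

\end{thebibliography}

\end{document}
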